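\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\was}{d_W}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{A short proof of the $1/n$ rate in de Finetti's representation theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bar X_n$ be the mean of the first $n$ terms of an infinite exchangeable 0-1 sequence with mixing measure $\mu$. Mijoule, Peccati and Swan \cite{MPS} showed that the Wasserstein distance between the law of $\bar X_n$ and $\mu$ is of order $1/n$, with explicit constants, when $\mu$ has a smooth density $p$ such that $J(p)=\int_0^1u(1-u)|p'(u)|\,du$ is finite. We prove this theorem in about one page, using the mean and variance of the binomial law, the derivative of a Bernstein polynomial and one integration by parts. No normal approximation is needed. The resulting upper bound, $(1+J(p))/(2n+2)$, is less than half of the original one. We also show that, for smooth densities, the rate $1/n$ requires $J(p)<\infty$.

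\medskip
\noindent{\it Keywords:} de Finetti's theorem, exchangeability, Wasserstein distance, Bernstein and Kantorovich polynomials.

\smallskip
\noindent{\it 2020 AMS subject classification:} 60F05, 60G09, 41A36.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview and setting}

A sequence $(X_k)_{k\ge1}$ of random variables is called exchangeable when permuting finitely many of its terms leaves its law unchanged. For 0-1 variables, such sequences are described by the following classical result \cite{dF}.

\begin{thm}[de Finetti]\label{thm:dF}
The law of an infinite exchangeable 0-1 sequence is obtained by drawing $\theta$ from a uniquely determined probability measure $\mu$ on $[0,1]$, and then drawing i.i.d.\ Bernoulli variables with parameter $\theta$.
\end{thm}

The law of large numbers, applied conditionally on $\theta$, shows that the \emph{mixing measure} $\mu$ is the limit in distribution of $\bar X_n=(X_1+\dots+X_n)/n$. We measure the speed of this convergence in the Wasserstein distance, which for $[0,1]$-valued random variables is
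\[
\was(X,Y)=\sup_{\phi\in\lip(1)}\big|\E[\phi(X)]-\E[\phi(Y)]\big|,
\]
with $\lip(1)$ the set of 1-Lipschitz functions on $[0,1]$.

Goldstein and Reinert \cite{GR} obtained the rate $1/n$ by Stein's method for the P\'olya-Eggenberger urn, where $\mu$ is a Beta distribution. Mijoule, Peccati and Swan extended this rate to a large class of mixing measures. Their main theorem \cite[Theorem 1.2]{MPS} involves the quantity
\[
J(p)=\int_0^1u(1-u)|p'(u)|\,du .
\]

\begin{thm}[Mijoule, Peccati and Swan, 2016]\label{thm:MPS}
If $\mu$ has a smooth density $p$ on $(0,1)$ with $J(p)<\infty$, then for every $n\ge1$,
\[
\frac{C_1}{n}\le\was(\bar X_n,\theta)\le\frac{C_2}{n},
\]
where
\[
C_1=\E[\theta(1-\theta)],\qquad
C_2=\E\big[|1-2\theta|+\theta^2+(1-\theta)^2\big]+J(p)+\frac{3}{\sqrt{2\pi e}} .
\]
\end{thm}

The proof in \cite{MPS} has two stages. A Berry-Esseen theorem in Wasserstein distance first replaces $\bar X_n$ by a Gaussian perturbation of $\theta$. The distribution functions of $\theta$ and of this perturbation are then compared, region by region, through several pages of estimates on multiple integrals.

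We know of no other proof of Theorem \ref{thm:MPS} in its full generality. Bounds of order $1/n$ in the stronger Kolmogorov distance were obtained by Mnatsakanov \cite{Mn}, by a direct argument, when $p'$ is bounded, and by Dolera and Favaro \cite{DF}, by Edgeworth expansions, when $[u(1-u)]^\gamma p'(u)$ is bounded for some $\gamma\in(0,1)$. Both hypotheses force $p$ to be bounded, so they exclude, for example, Beta densities with a parameter smaller than 1.

The purpose of this note is to give a short and elementary proof of Theorem \ref{thm:MPS}.

\subsection{Main results}

The argument leads to the following stronger statement.

\begin{thm}\label{thm:main}
Suppose that $\mu$ has a density $p$ which is locally absolutely continuous (for instance $C^1$) on $(0,1)$, with $J(p)<\infty$. Then for every $n\ge1$,
\begin{equation}\label{eq:main}
\frac{\E[\theta(1-\theta)]}{n}\le\was(\bar X_n,\theta)\le\frac{1+J(p)}{2(n+1)} .
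\end{equation}
\end{thm}

\begin{rmk}
Theorem \ref{thm:main} contains Theorem \ref{thm:MPS}. The lower bounds are the same. Since $\theta^2+(1-\theta)^2\ge1/2$ and $3/\sqrt{2\pi e}>1/2$, we have $C_2>1+J(p)$, so the upper bound in \eqref{eq:main} is smaller than $C_2/(2n)$.
\end{rmk}

The idea of the proof is as follows. We spread the $n+1$ atoms of $\bar X_n$ uniformly over $n+1$ equal subintervals of $[0,1]$, at a cost of at most $1/(2n+2)$, and call the new variable $Y_n$. Given $\theta=t$, the bias of $\phi(Y_n)$ as an estimator of $\phi(t)$ may be as large as $1/\sqrt n$. But this bias is exactly the derivative in $t$ of the bias of $\Phi(\bar X_{n+1})$, where $\Phi'=\phi$. As $\Phi$ has one more derivative than $\phi$, the latter bias is controlled by the variance $t(1-t)/(n+1)$. An integration by parts then moves the derivative onto $p$ and produces $J(p)$.

The ingredients are classical. The conditional expectation of $\phi(Y_n)$ is the polynomial introduced by Kantorovich \cite{Ka}, and the fact that it is the derivative of a Bernstein polynomial, identity \eqref{eq:kant} below, is standard; see \cite[Chapter 2]{Lo}, or \cite[Section 3]{AAS} for its probabilistic form. Bernstein polynomials also appear in the work of Rapin and Swan \cite{RS} on corrections to the Beta approximation of the urn, for smoother test functions. The test function in the lower bound is the one used in \cite{GR,MPS}. The contribution of this note is the observation that Kantorovich's identity, integrated by parts against the mixing density, proves the upper bound. All of these ingredients are derived below.

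Section \ref{sec:not} fixes the notation. Sections \ref{sec:general} and \ref{sec:bound} contain the whole proof of Theorem \ref{thm:main}. The remaining parts are complements: Section \ref{sec:beta} treats the Beta distribution, and Section \ref{sec:converse} shows that neither the hypothesis $J(p)<\infty$ nor the factor $1/2$ in front of $J(p)$ can be improved.

\section{Definitions and notation}\label{sec:not}

We take $\theta$ and $(X_k)_{k\ge1}$ to be constructed as in Theorem \ref{thm:dF}, and write $\E_t$ for the expectation given $\theta=t$. Under this conditioning, $n\bar X_n$ equals $k$ with probability
\[
b_{n,k}(t)=\binom nk t^k(1-t)^{n-k},
\]
where $b_{n,k}=0$ for $k\notin\{0,\dots,n\}$. In particular,
\begin{equation}\label{eq:moments}
\E_t[\bar X_n]=t,\qquad \E_t[(\bar X_n-t)^2]=\frac{t(1-t)}{n}.
\end{equation}
Let $U$ be uniform on $[0,1]$ and independent of all the other variables, and set
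\[
Y_n=\frac{n\bar X_n+U}{n+1}.
\]
Given $n\bar X_n=k$, the variable $Y_n$ is uniform on $[\frac k{n+1},\frac{k+1}{n+1}]$.

\section{Bounds for an arbitrary mixing measure}\label{sec:general}

The first proposition gives the lower bound and reduces the upper bound to a statement about $Y_n$.

\begin{prop}\label{prop:general}
For every $\mu$ and every $n\ge1$,
\[
\frac{\E[\theta(1-\theta)]}{n}\le\was(\bar X_n,\theta)\le\was(Y_n,\theta)+\frac1{2(n+1)} .
\]
\end{prop}

\begin{proof}
The function $\phi(x)=x^2-x$ belongs to $\lip(1)$, and \eqref{eq:moments} gives $\E_t[\phi(\bar X_n)]-\phi(t)=t(1-t)/n$. Integrating against $\mu$ proves the first inequality. Next, $\E|U-x|=\frac12-x(1-x)\le\frac12$ for $x\in[0,1]$, so
\[
\was(\bar X_n,Y_n)\le\E|Y_n-\bar X_n|=\frac{\E|U-\bar X_n|}{n+1}\le\frac1{2(n+1)} .
\]
The second inequality follows by the triangle inequality.
\end{proof}

\section{Bounds for a differentiable density}

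\subsection{The main estimate}\label{sec:bound}

\begin{prop}\label{prop:main}
Under the hypotheses of Theorem \ref{thm:main},
\[
\was(Y_n,\theta)\le\frac{J(p)}{2(n+1)} .
\]
\end{prop}

\begin{proof}
Let $\phi\in\lip(1)$, let $\Phi$ be a primitive of $\phi$, and define
\[
R(t)=\E_t[\Phi(\bar X_{n+1})]-\Phi(t),\qquad t\in[0,1].
\]
Since $\phi$ is 1-Lipschitz, $|\Phi(x)-\Phi(t)-\phi(t)(x-t)|\le(x-t)^2/2$. Taking $x=\bar X_{n+1}$ and using \eqref{eq:moments}, we get
\begin{equation}\label{eq:R}
|R(t)|\le\frac{t(1-t)}{2(n+1)} .
\end{equation}
The product rule gives $b_{n+1,k}'=(n+1)(b_{n,k-1}-b_{n,k})$, and hence
\begin{equation}\label{eq:kant}
\frac{d}{dt}\,\E_t[\Phi(\bar X_{n+1})]
=\sum_{k=0}^n b_{n,k}(t)\,(n+1)\Big[\Phi\Big(\frac{k+1}{n+1}\Big)-\Phi\Big(\frac{k}{n+1}\Big)\Big]
=\E_t[\phi(Y_n)].
\end{equation}
Thus $R'(t)=\E_t[\phi(Y_n)]-\phi(t)$, and an integration by parts yields
\begin{equation}\label{eq:ibp}
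\E[\phi(Y_n)]-\E[\phi(\theta)]=\int_0^1R'(t)p(t)\,dt=-\int_0^1R(t)p'(t)\,dt .
\end{equation}
To justify the last equality, note that both integrals converge absolutely, the first because $R'$ is bounded and the second by \eqref{eq:R}. On $[\eps,1-\eps]$, the boundary terms are at most $\eps\,(p(\eps)+p(1-\eps))$ in absolute value, again by \eqref{eq:R}. This tends to $0$ along some sequence $\eps\downarrow0$, because $p(\eps)+p(1-\eps)$ is integrable near $0$ while $1/\eps$ is not.

By \eqref{eq:R}, the right-hand side of \eqref{eq:ibp} is at most $J(p)/(2n+2)$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Insert the bound of Proposition \ref{prop:main} into Proposition \ref{prop:general}.
\end{proof}

\begin{rmk}
The same proof covers densities with jumps. If $p$ is right-continuous and locally of bounded variation on $(0,1)$, one replaces $p'(t)\,dt$ in \eqref{eq:ibp} by the Stieltjes measure $dp(t)$, and \eqref{eq:main} holds with $J(p)=\int_{(0,1)}u(1-u)\,|dp|(u)$.
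\end{rmk}

\subsection{Application to Beta mixing measures}\label{sec:beta}

For a Beta distribution, a second moment computation turns \eqref{eq:main} into a bound in closed form.

\begin{cor}\label{cor:beta}
Let $p(u)$ be proportional to $u^{\alpha-1}(1-u)^{\beta-1}$, with $\alpha,\beta>0$. Put $s=\alpha+\beta$ and $c=\alpha\beta/(s(s+1))$. Then
\[
\frac cn\le\was(\bar X_n,\theta)\le\frac{1+\sqrt{1+(s-8)c}}{2(n+1)} .
\]
\end{cor}

\begin{proof}
The variable $\theta$ has mean $\alpha/s$ and variance $c/s$, and $\E[\theta(1-\theta)]=c$. From $u(1-u)p'(u)=(\alpha-1-(s-2)u)\,p(u)$ we get $J(p)=\E|\alpha-1-(s-2)\theta|$. By the Cauchy-Schwarz inequality,
\[
J(p)^2\le\frac{(\alpha-\beta)^2}{s^2}+\frac{(s-2)^2c}{s}
=1-\frac{4(s+1)c}{s}+\frac{(s-2)^2c}{s}=1+(s-8)c ,
\]
and Theorem \ref{thm:main} applies.
\end{proof}

With $\alpha=A/m$ and $\beta=B/m$, Corollary \ref{cor:beta} applies to the proportion of white draws from a P\'olya-Eggenberger urn that starts with $A$ white and $B$ black balls and gains $m$ balls of the drawn color at each step. This is the setting of \cite{GR}.

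\section{The rate $1/n$ is possible only if $J(p)<\infty$}\label{sec:converse}

We end with a converse. Its proof tests Voronovskaya's asymptotic formula \cite[Section 1.6]{Lo} on smooth functions, a familiar device from the saturation theory of Bernstein polynomials.

\begin{prop}\label{prop:converse}
If $\mu$ has a locally absolutely continuous density $p$ on $(0,1)$, with $J(p)$ finite or not, then
\[
\liminf_{n\to\infty}\,n\,\was(\bar X_n,\theta)\ge\frac{J(p)-1}{2}.
\]
\end{prop}

\begin{proof}
Let $g$ be a smooth function with compact support in $(0,1)$ and $|g|\le1$, and let $\phi\in\lip(1)$ be a primitive of $g$. We have $\E_t|\bar X_n-t|^3\le(\E_t[(\bar X_n-t)^4])^{3/4}\le n^{-3/2}$. Taylor's formula and \eqref{eq:moments} therefore give, uniformly in $t$,
\[
n\big(\E_t[\phi(\bar X_n)]-\phi(t)\big)\longrightarrow\tfrac12\,t(1-t)g'(t).
\]
Integrating against $p$, and then by parts, we obtain
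\begin{align*}
\liminf_{n\to\infty}\,n\,\was(\bar X_n,\theta)
&\ge\frac12\left|\int_0^1g(t)\big[t(1-t)p'(t)+(1-2t)p(t)\big]\,dt\right|\\
&\ge\frac12\left|\int_0^1g(t)\,t(1-t)p'(t)\,dt\right|-\frac12 .
\end{align*}
The supremum over $g$ of the last absolute value is $J(p)$.
\end{proof}

Together with Theorem \ref{thm:main}, this shows that for such densities $\was(\bar X_n,\theta)$ is of order $1/n$ if and only if $J(p)<\infty$. In that case every limit point of $n\,\was(\bar X_n,\theta)$ lies within $1/2$ of $J(p)/2$.

\end{document}
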